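\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}

\title{Fibre embeddings for non-autonomous systems\\ with nested invariant cone structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider skew-product semiflows with nested invariant cones and a transversal
subspace of codimension $d$, together with their small $C^1$ perturbations. For
every $d$, we prove that each minimal set embeds in $\R^d$ over a residual
invariant set of base points. No assumption on cone layers, stability or center
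dimension is needed. For $d=1$, every compact invariant set with only one minimal
set is an almost $1$-cover. Two examples with $d=1$ show that these conclusions are
sharp. A smooth almost periodic scalar parabolic equation can have a minimal set
almost all of whose fibres contain a cube of any prescribed dimension. A planar
cooperative almost periodic system can have an $\omega$-limit set all of whose
fibres have positive area. Thus the embedding theorem for $\omega$-limit sets of
periodic systems has no almost periodic analogue, even over a single base point.
\end{abstract}

\section{Introduction}

In scalar parabolic equations, tridiagonal systems and cyclic feedback systems, the
difference of two solutions carries an integer that cannot increase with time.
Nested invariant cones (NIC) are the abstract form of this property. Typically the
integer drops whenever the difference meets a certain subspace of codimension $d$,
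so a set on which it never drops projects injectively to $\R^d$. For autonomous and
time-periodic systems, Tere\v s\v c\'ak \cite{Te} proved that every $\omega$-limit
set embeds in $\R^d$, and that this survives small $C^1$ perturbations. Cheng, Zhang
and Zhou \cite{CZZ} recently obtained such an embedding for the components of the
Birkhoff center of an autonomous system.

Less is known under almost periodic forcing. For scalar parabolic equations with
separated boundary conditions, where $d=1$, Shen and Yi proved that minimal sets are
almost $1$-covers of the base $\Theta$ \cite{SY95}, and that the uniquely ergodic
ones embed in $\R\times\Theta$ \cite{SY96}. On the circle, where $d=2$, Shen, Wang
and Zhou embedded minimal sets over a residual subset of $\Theta$ in two situations:
when the nonlinearity is independent of the space variable \cite{SWZ2}, and, for a
general nonlinearity, when the minimal set is stable or linearly stable \cite{SWZ1}.

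Zhou \cite{Z} developed the perturbation theory of NIC systems over an almost
periodic base. For $d=1$, the main results of \cite{Z} say that minimal sets are
almost $1$-covers and that an $\omega$-limit set contains at most two minimal sets.
For general $d$, an embedding in $\R^d\times\Theta$ is obtained in
\cite[Corollary~2.5]{Z} under the \emph{hypothesis} that each orbit difference stays
in one cone layer for all time. We study when this hypothesis holds.

\medskip
\noindent\textbf{Our results are the following.}

First, for every $d$, the hypothesis holds automatically over a residual invariant
set of base points. This is true for every minimal set, and more generally for every
compact invariant set in which the minimal sets are dense (Theorem~\ref{A}). The
almost $1$-covering theorem \cite[Theorem~2.6]{Z} follows from the case $d=1$. The
case $d=2$ removes the stability assumption from \cite[Theorem~5.1]{SWZ1}.

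Second, for $d=1$ the almost $1$-covering property extends to all compact invariant
sets that contain only one minimal set (Theorem~\ref{B}). This sharpens the
classification of $\omega$-limit sets in \cite[Theorem~2.7]{Z}.

Third, the residual set cannot be replaced by the whole base, or even by a set of
positive measure (Theorem~\ref{C}). In particular, unique ergodicity cannot be
dropped from the embedding theorem of \cite{SY96}.

Fourth, minimal sets cannot be replaced by $\omega$-limit sets. For these, the
embedding can fail over every base point (Theorem~\ref{D}).

\medskip
Section~2 contains the framework and the statements, and Section~3 the proofs.
Applications are given in Section~4 and comments in Section~5. The two examples rest
on one-dimensional constructions, which are postponed to Section~6.

\section{Preliminaries and Main Results}

\subsection{Basic definitions}

Let $\Theta$ be a minimal flow on a compact metric space. An \emph{extension} is a
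flow $(x,t)\mapsto x\cdot t$ on a nonempty compact metric space $E$ with a
homomorphism $P:E\to\Theta$. We write $E_\theta=P^{-1}(\theta)$, and
$U\times_\Theta V$ for the set of pairs in $U\times V$ that lie over the same base
point. An extension is an \emph{almost $1$-cover} if some fibre is a single point.

Let $\Theta_E$ be the set of points at which $\theta\mapsto E_\theta$ is continuous
in the Hausdorff metric. It is invariant, and it is residual because this map is
upper semicontinuous. If $\theta\in\Theta_E$, an open set that meets $E_\theta$
meets all nearby fibres. We also use the standard fact that, for minimal $E$, the
image under $P$ of a nonempty open set has nonempty interior.

A function is \emph{limit periodic} if it is a uniform limit of functions with
periods $p_1\mid p_2\mid\cdots$. It then extends continuously to the solenoid
$\varprojlim\R/p_k\Z$, which is an almost periodic minimal flow, ergodic for Haar
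measure. This is the base in our examples. The hull of the coefficients is a factor
of it, and passing to the hull can only enlarge fibres.

\subsection{Assumptions}

Let $E^{(2)}$ be $E\times_\Theta E$ with the diagonal removed. We assume given a
symmetric function $\nu:E^{(2)}\to\{0,1,2,\dots\}$, a continuous map
$\Pi:E\to\R^d$ and a number $T>0$ with the following properties.
\begin{itemize}
\item[\bf(A1)] Each $z\in E^{(2)}$ has a neighborhood on which
$\nu(z')\ge\nu(z)\ge\nu(z'\cdot t)$ for all $t\ge T$.
\item[\bf(A2)] If $\nu(x\cdot t,y\cdot t)$ is constant for $|t|\le T$, then
$\Pi(x)\ne\Pi(y)$.
\end{itemize}
By (A1), $\nu(z\cdot t)$ equals its minimum over $t\in\R$ for all large $t$.

These assumptions cover the setting of \cite{Z}. Consider a skew-product semiflow
satisfying (H1)--(H5) of that paper, with a compact invariant set $K_0$ and a
transversal subspace $\mathcal H$ of codimension $d$ in the state space $X$. By
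\cite[Proposition~3.1 and Corollary~2.4]{Z}, there are a neighborhood
$\mathcal V_0$ of $K_0$, closed symmetric cones
$\{0\}=\cC_0\subset\dots\subset\cC_{N_0}$, and constants $T_0>0$, $\lambda_0<1$
such that the following holds for every sufficiently small $C^1$ perturbation. On
any compact invariant set $E\subset\mathcal V_0$ the perturbed semiflow is a flow,
and the difference $\Delta(t)$ of two distinct orbits of $E$ over the same base
point satisfies:
\begin{itemize}
\item[(a)] if $\Delta(0)\in\cC_i$, then $\Delta(t)\in\operatorname{int}\cC_i$ for
$t\ge T_0$;
\item[(b)] if $t\ge T_0$ and $\Delta(t)\notin\cC_{N_0}$, then
$\|\Delta(t)\|\le\lambda_0^t\|\Delta(0)\|$;
\item[(c)] if $\Delta(0),\Delta(2T_0)\in\cC_i\setminus\cC_{i-1}$, then
$\Delta(T_0)\notin\mathcal H$.
\end{itemize}

\begin{lemma}\label{setting}
Every such $E$ satisfies {\rm(A1)} and {\rm(A2)}, with
$\nu(x,y)=\min\{i:x-y\in\cC_i\}$, $T=2T_0$, and $\Pi$ the quotient map to
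$X/\mathcal H\cong\R^d$.
\end{lemma}

\begin{proof}
Since $E$ is bounded, (b) applied from the remote past shows that all differences
lie in $\cC_{N_0}$. So $\nu$ is defined. The first inequality in (A1) holds because
the cones are closed. For the second, apply (a) up to time $T_0$, use continuity,
and apply (a) again. Property (c) gives (A2).
\end{proof}

\subsection{Main results}

\begin{theorem}[Residual embedding in every codimension]\label{A}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that $E$ is minimal or, more generally, that
the union of its minimal subsets is dense in $E$. Then, for $\theta\in\Theta_E$ and
distinct $x,y\in E_\theta$, the number $\nu(x\cdot t,y\cdot t)$ is independent of
$t\in\R$.

Consequently $(\Pi,P)$ is a topological conjugacy from $P^{-1}(\Theta_E)$ onto a
skew-product flow on a subset of $\R^d\times\Theta_E$. If $P$ is open, all of $E$
embeds in $\R^d\times\Theta$.
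\end{theorem}

\begin{theorem}[Codimension one]\label{B}
Assume {\rm(A1)} and {\rm(A2)} with $d=1$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $E$ contains exactly one minimal set;
\item[\rm(2)] $E$ is an almost $1$-cover;
\item[\rm(3)] $E_\theta$ is a single point for every $\theta\in\Theta_E$.
\end{itemize}
\end{theorem}

The systems in the next two theorems satisfy (H1)--(H5) with $d=1$, by
\cite[Section~4]{Z}. No perturbation is involved.

\begin{theorem}[Large fibres almost everywhere]\label{C}
For each $n\ge1$ there is a $C^\infty$ function $f(t,x,u)$, limit periodic in $t$
together with all its derivatives, with the following property. The skew-product
semiflow of
\[
u_t=u_{xx}+f(t,x,u)\quad(0<x<1),\qquad u_x(t,0)=u_x(t,1)=0,
\]
has a minimal set $M$ such that $M_\theta$ contains a homeomorphic copy of $[0,1]^n$
for Haar almost every $\theta$. There is also a smooth cooperative tridiagonal
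system in $\R^{n+1}$ with this property.
\end{theorem}

\begin{theorem}[An $\omega$-limit set with no embeddable fibre]\label{D}
There is a $C^1$ system $\dot u=f(t,u)$ in $\R^2$, with $f$ and $D_uf$ limit
periodic in $t$ and with $\partial f_1/\partial u_2$ and $\partial f_2/\partial u_1$
bounded below by a positive constant, that has a bounded forward orbit with the
following property. Every fibre of its $\omega$-limit set has positive area and
contains uncountably many disjoint arcs. In particular, no fibre is homeomorphic to
a subset of $\R$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{A}}

The index $\nu$ cannot drop along a recurrent pair. However, a pair of points of a
minimal set need not be recurrent. We replace recurrence by an extremal argument
with probability measures on the fibres.

\begin{lemma}\label{game}
Let $M$ and $N$ be minimal extensions of $\Theta$, let $\tau>0$, and let
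$A\subset M\times_\Theta N$ be closed with $A\cdot t\subset A$ for $t\ge\tau$. Let
$U\subset M$ and $V\subset N$ be nonempty open sets with $P(U)\subset P(V)$. If
$(U\times_\Theta V)\cdot t\subset A$ for all $t\ge\tau$, then $U\times_\Theta V$
meets $A$.
\end{lemma}

\begin{proof}
Suppose that $U\times_\Theta V$ is disjoint from $A$. The probability measures on
$M$ that are carried by a single fibre form, in the weak$^*$ topology, an extension
$\mathcal P$ of $\Theta$. For $\lambda\in\mathcal P$ over $\theta$, put
\[
A^v=\{x:(x,v)\in A\},\qquad
w(\lambda)=\inf_{v\in N_\theta}\lambda(A^v),\qquad s=\sup_{\mathcal P}w.
\]
Then $w(\lambda\cdot t)\ge w(\lambda)$ for $t\ge\tau$. Let $\mathcal Q$ be the set
of limits of sequences $\lambda_k$ with $w(\lambda_k)\to s$. It is nonempty and
closed, and $\mathcal Q\cdot t\subset\mathcal Q$ for $t\ge\tau$. Hence it contains a
minimal set $\mathcal Q_0$.

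The function $(\lambda,v)\mapsto\lambda(A^v)=(\lambda\times\delta_v)(A)$ is upper
semicontinuous. If $\theta\in\Theta_N$ and $\theta_k\to\theta$, every point of
$N_\theta$ is a limit of points of $N_{\theta_k}$. Therefore
\begin{equation}\label{opt}
w(\lambda)=s\quad\text{for every $\lambda\in\mathcal Q_0$ lying over $\Theta_N$.}
\end{equation}

The set $\mathcal O=\{\lambda\in\mathcal Q_0:\lambda(U)>0\}$ is open in
$\mathcal Q_0$. It is nonempty because finitely many translates of $U$ cover $M$. So
$P(\mathcal O)$ contains a nonempty open set $W$. Since $W\subset P(U)\subset P(V)$,
the open set $V'=V\cap P^{-1}(W)$ is nonempty.

Fix $\theta\in\Theta_N$. By minimality, $N_\theta$ is covered by sets
$V'\cdot t_1,\dots,V'\cdot t_l$ with $t_i\ge\tau$, each of which meets $N_\theta$.
Then $\theta\cdot(-t_i)\in W$, so we can choose $\lambda_i\in\mathcal O$ over
$\theta\cdot(-t_i)$. The measures $\mu_i=\lambda_i\cdot t_i$ lie over $\theta$, and
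\eqref{opt} gives $\mu_i(A^v)\ge s$ for all $v\in N_\theta$.

Now let $v=v'\cdot t_i\in N_\theta$ with $v'\in V'$. The sets $A^{v'}$ and
$U\cap M_{\theta\cdot(-t_i)}$ are disjoint, and the time-$t_i$ map sends both into
$A^v$. Hence $\mu_i(A^v)\ge s+\lambda_i(U)$. It follows that
\[
w\Big(\frac1l\sum_{i=1}^l\mu_i\Big)\ge s+\frac1l\min_i\lambda_i(U)>s,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $\nu(x\cdot t,y\cdot t)$ is not constant, and let $j$ be its minimum.
Since $\Theta_E$ is invariant, we may assume that $\nu(x,y)>j$. Apply (A1) at time
$0$ and at a late time. This gives disjoint open neighborhoods $U_0\ni x$ and
$V_0\ni y$ and a number $\tau\ge T$ such that
\[
\nu(z)>j\ge\nu(z\cdot t)\qquad(z\in U_0\times_\Theta V_0,\ t\ge\tau).
\]
As $\theta\in\Theta_E$, we may shrink $V_0$ so that $P(V_0)\subset P(U_0)$.

Choose a minimal set $N$ that meets $V_0$, and put $V=N\cap V_0$. Let $W$ be the
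interior of $P(V)$. The open set $U_0\cap P^{-1}(W)$ is nonempty, so it meets a
minimal set $M$, in a set that we call $U$. Let $A$ consist of the pairs in
$M\times_\Theta N$ that lie on the diagonal or satisfy $\nu\le j$. By (A1), $A$ is
closed and $A\cdot t\subset A$ for $t\ge T$. These sets contradict
Lemma~\ref{game}.

By (A2), the map $(\Pi,P)$ is now injective over $\Theta_E$. It is a closed map on
$E$, so its restriction to the full preimage of $\R^d\times\Theta_E$ is a
homeomorphism onto its image. Finally, $\Theta_E=\Theta$ when $P$ is open.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear, since each minimal
set meets every fibre. Assume (1), and let $M$ be the minimal set.

\medskip\noindent\textbf{Step 1. $M_\theta$ is a point for $\theta\in\Theta_M$.}
By Theorem~\ref{A}, $\Pi$ is injective on each $M_{\theta\cdot t}$. So if $x$
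maximizes $\Pi$ on $M_\theta$, then $x\cdot t$ maximizes it on $M_{\theta\cdot t}$
for all $t$. Any $y\in M_\theta$ is a limit of points $x\cdot t_k$. Continuity of
the fibres at $\theta$ shows that $y$ is also a maximizer. Thus $y=x$.

\medskip\noindent\textbf{Step 2. The same holds for $E$.}
Suppose that some fibre over $\Theta_E$ has two points. Then so do all nearby
fibres, and we may take $\theta\in\Theta_E\cap\Theta_M$ with $M_\theta=\{m\}$ and
$x\in E_\theta\setminus\{m\}$. After moving forward in time,
$\nu(x\cdot t,m\cdot t)$ has a constant value $j$ for $t\ge-2T$. By (A2) we may
assume that $\Pi(x)>\Pi(m)$. Apply (A1) at the times $\pm2T$. This gives disjoint
open neighborhoods $U\ni x$ and $V\ni m$ such that
\begin{equation}\label{box}
\Pi(x')>\Pi(m'),\qquad \nu(x'\cdot t,m'\cdot t)=j\quad(|t|\le T)
\end{equation}
for all $(x',m')\in U\times_\Theta V$. Shrink $V$ so that $P(V)\subset P(U)$.

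Every orbit of $E$ enters $V$, because its closure contains $M$. Hence $E_\theta$ is
covered by sets $V\cdot(-s_i)$, $1\le i\le l$, each of which meets it. Choose
$x_i\in E_\theta$ with $x_i\cdot s_i\in U$. Every minimal subset of the $l$-fold
fibre product of $E$ projects onto $M$ in each coordinate, and so contains
$(m,\dots,m)$. Thus there is $t_*>\max_i s_i+2T$ with $x_i\cdot t_*\in V$ for all
$i$.

Choose $x_*\in E_\theta$ with $x_*\cdot t_*\in U$, and then $i$ with
$x_*\cdot s_i\in V$. By \eqref{box}, $\nu(x_i\cdot t,x_*\cdot t)=j$ when
$|t-s_i|\le T$ or $|t-t_*|\le T$. By (A1), the same is true at all times in between.
But $\Pi(x_i\cdot t)-\Pi(x_*\cdot t)$ is positive at $s_i$ and negative at $t_*$.
This contradicts (A2).\qed

\subsection{Proof of Theorem~\ref{C}}

Put $g(y)=2y$ for $y<0$ and $g(y)=y/3$ for $y\ge0$. For a sequence $(y_m)$ of
nonzero numbers, write $\Gamma_y(m,m')=\prod_{m\le l<m'}g'(y_l)$. The next
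proposition is proved in Section~6.1.

\begin{proposition}\label{PL}
Given $n$, there are periods $p_1\mid p_2\mid\cdots$, a uniform limit $(q_m)$ of
$p_k$-periodic sequences, and a solution of $u_{m+1}=g(u_m)+q_m$ with
$1\le|u_m|\le20$. There are also integers $c_k$, points $b_k\in[-1,1]^n$, and
$p_k$-periodic sets $G_k$ with $\Z=G_0\supset G_1\supset\cdots$, such that:
\begin{itemize}
\item[\rm(a)] $G_k$ has density at least $1/2$, $c_k\in G_{k-1}$, and
$\operatorname{dist}(c_k+p_k\Z,G_k)>2k$.
\item[\rm(b)] For $m\in c_k+p_k\Z$, the signs of $u_{m-k},\dots,u_{m+k}$ do not
depend on $m$. Moreover $|u_m-4|\le2^{-k}$ and
\[
\Gamma_u(m-i,m)\ge(3/2)^i,\qquad\Gamma_u(m,m+i)\le1\qquad(0\le i\le k).
\]
\item[\rm(c)] For all $j\ge1$, $m\in G_j$ and $b\in[-1,1]^n$, there is $k>j$ with
$c_k\equiv m\pmod{p_j}$ and $|b_k-b|<1/j$.
\end{itemize}
\end{proposition}

Let $\varphi,\psi\ge0$ be smooth $1$-periodic functions of mean $1$, supported
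modulo $1$ in $(0,\frac12)$ and $(\frac12,1)$ respectively. Let $F$ be smooth, with
$F(u)=u\log2$ for $u\le-\frac1{10}$ and $F(u)=-u\log3$ for $u\ge\frac1{10}$. The
equation
\[
\bar u'=\varphi(t)F(\bar u)+\psi(t)q_{\lfloor t\rfloor}
\]
has a bounded solution with $\bar u(m)=u_m$, and $|\bar u(t)|\ge\frac13$ whenever
$\varphi(t)\ne0$.

Fix $\kappa>0$ with $\kappa\pi^2n^2<\log\frac32$. For $1\le i\le n$ and $|t|\le k$,
set
\[
y_{k,i}(t)=\exp\int_0^t\big(\varphi(s)F'(\bar u(c_k+s))-\kappa\pi^2i^2\big)\,ds.
\]
By (b), this function does not change if $c_k$ is replaced by another point of
$c_k+p_k\Z$. Also by (b), it and each of its derivatives are $O(e^{-\gamma|t|})$ for
some $\gamma>0$, uniformly in $k$. Take smooth cutoffs $\eta_k$, supported in
$(-k,k)$ and equal to $1$ on $[1-k,k-1]$, with derivatives bounded uniformly in $k$.
Define
\[
v(t,x)=\varepsilon\sum_{k\ge1}\ \sum_{m\in c_k+p_k\Z}\eta_k(t-m)
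\sum_{i=1}^n b_{k,i}\,y_{k,i}(t-m)\cos(i\pi x).
\]
The classes $c_k+p_k\Z\subset G_{k-1}\setminus G_k$ are disjoint. So the series
converges with all derivatives, and $|v|\le\frac1{10}$ for small $\varepsilon>0$.

Let $h$ be the same series with $\eta_k'$ in place of $\eta_k$. Its $k$th term is
$p_k$-periodic and is $O(e^{-\gamma k})$ in every $C^r$ norm. Thus $h$ is smooth and
limit periodic. By construction,
\[
v_t=\kappa v_{xx}+\varphi F'(\bar u)v+h.
\]
When $\varphi\neq0$, the function $F$ is linear between $\bar u$ and $\bar u+v$.
Hence $u=\bar u+v$ is an entire solution of the Neumann problem for
\begin{equation}\label{pde}
u_t=\kappa u_{xx}+\varphi(t)F(u)+\psi(t)q_{\lfloor t\rfloor}+h(t,x).
\end{equation}
It is bounded and takes values in a finite-dimensional space.

Let $\Theta$ be the solenoid and $\theta_0$ its origin. Let $M$ be any minimal
subset of the closure of $\{(u(t),\theta_0\cdot t):t\in\R\}$. We compute $u(m)$ for
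$m\in c_k+p_k\Z$. The terms of $v(m)$ of level $l<k$ vanish, because $m\in G_l$.
Those of level $l>k$ are centered in $G_k$, and so contribute $O(e^{-\gamma k})$.
Therefore
\begin{equation}\label{centre}
u(m,x)=4+\varepsilon\sum_{i=1}^nb_{k,i}\cos(i\pi x)+o(1)\qquad(k\to\infty),
\end{equation}
uniformly in $m\in c_k+p_k\Z$. Since $M$ projects onto $\Theta$, it has a point over
$\theta_0\cdot c_k$. This point is a limit of values $u(m)$ with $m\in c_k+p_k\Z$,
so it also satisfies \eqref{centre}.

Let $G=\bigcap_k\overline{\theta_0\cdot G_k}$. By (c), for every $\theta\in G$ the
fibre $M_\theta$ contains the cube
\[
\Big\{4+\varepsilon\sum_{i=1}^n b_i\cos(i\pi x):b\in[-1,1]^n\Big\}.
\]
By (a), $G$ has Haar measure at least $1/2$ in the cross-section
$\overline{\theta_0\cdot\Z}$. By ergodicity, $G\cdot\R$ has full measure in
$\Theta$. The flow maps fibres of $M$ homeomorphically onto fibres, so almost every
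fibre contains a cube.

Rescaling time puts \eqref{pde} in the stated form. The equation can also be made
dissipative by changing it for $|u|\ge100$. For the tridiagonal system, replace
$\partial_{xx}$ by the discrete Neumann Laplacian on $n+1$ sites, and the cosines by
its $n$ nonconstant eigenvectors.\qed

\subsection{Proof of Theorem~\ref{D}}

The next proposition is proved in Section~6.2.

\begin{proposition}\label{window}
There are an infinite odometer $\Sigma=\varprojlim\Z/p_j\Z$, a nondegenerate compact
interval $I\subset(-2,2)$, and a map $S(\sigma,x)=(\sigma+1,f_\sigma(x))$ of
$\Sigma\times\R$ with the following properties. The $f_\sigma$ are increasing $C^2$
diffeomorphisms, depend continuously on $\sigma$ in $C^2$, and equal $x/2$ for
$|x|\ge4$. If $J_m(z)$ denotes the fibre derivative of $S^m$ at $z$, then:
\begin{itemize}
\item[\rm(a)] $J_{-m}\le2^{1-m}$ on $\Sigma\times I$ for all $m\ge0$;
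\item[\rm(b)] some orbit $z_m=S^mz_0$ has an $\omega$-limit set containing
$\Sigma\times I$.
\end{itemize}
\end{proposition}

Put $c=3/4$, $\rho=c^{3/4}$ and $B_m=c^mJ_m$. We add to $S$ a second variable whose
linear cocycle is $B_m$.

\medskip\noindent\textbf{Step 1. Points at which $B_m$ decays in both time
directions.}
Fix a nondegenerate compact interval $I'\subset\operatorname{int}I$. Since $[-4,4]$
is forward invariant, $\int_IJ_m(\sigma,x)\,dx\le8$ for $m\ge0$. By Markov's
inequality, summed over $m$, there is $C_1\ge1$ for which every fibre of the compact
set
\[
K_1=\{z\in\Sigma\times I':J_m(z)\le C_1c^{-m/4}\text{ for all }m\ge0\}
\]
has positive length. Put $C_2=3C_1$, and choose $p=p_j$ so large that
$4C_2\sum_{m\in p\Z\setminus\{0\}}\rho^{|m|}\le\frac12$. Let $W=p\Sigma$ and
$K=K_1\cap(W\times\R)$.

Let $(\sigma,x)\in K$, and let $L$ be large. For $|x'-x|\le c^{L/2}$ and
$0\le m\le L+1$ we have $J_m(\sigma,x')\le2C_1c^{-m/4}$. This follows by induction
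on $m$, since the distortion accumulated up to time $m$ is
$O(\sum_{i<m}c^{-i/4}c^{L/2})=O(c^{L/4})$. Together with (a), this gives
\begin{equation}\label{decay}
B_m(\sigma',x')\le C_2\rho^{|m|}\qquad(-\infty<m\le L+1)
\end{equation}
for these $x'$ and all $\sigma'$ close enough to $\sigma$.

\medskip\noindent\textbf{Step 2. The forcing term.}
Let $(\zeta_k,\beta_k)$ be a sequence in $K\times[-1,1]$ that accumulates at every
point of this set. Starting from $Y_0=0$ and $m_0=0$, we choose inductively
increasing integers $L_k$ and $m_k$, numbers $s_k\in[-2,2]$, and functions
$\chi_k:\Sigma\times\R\to[0,1]$. We set
\[
Y_k=(1-\chi_k)Y_{k-1}+s_k\chi_k,\qquad
\Psi_k(z)=\sum_{l\le k}\ \sum_{m\le L_l}\big((Y_l-Y_{l-1})B_m\big)(S^{-m}z).
\]

The function $\chi_k$ is the product of two factors. The first is a smooth bump in
$x$, equal to $1$ near the $x$-coordinate of $\zeta_k$, of radius $c^{L_k/2}$ and
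with slope $O(c^{-L_k/2})$. The second is the indicator of a nonempty clopen subset
of $W$. We take this subset within $1/k$ of the base point of $\zeta_k$, and so
close to it that \eqref{decay} holds on $\operatorname{supp}\chi_k$ with $L=L_k$.
We also require that $\chi_k(z_m)=0$ for $-k\le m\le m_{k-1}+k$. By (b), we can then
choose $m_k$ with $\chi_k(z_{m_k})=1$.

We have $|Y_k|\le2$. For fixed $m$, the sum over $l$ in $\Psi_k$ telescopes, so by
\eqref{decay} it is at most $4C_2\rho^{|m|}$ in absolute value. Thus the $\Psi_k$
are uniformly bounded. On $W\times\R$ only $m\in p\Z$ contribute, and so
$|\Psi_k-Y_k|\le\frac12$ there. By the intermediate value theorem, we can choose
$s_k$ so that $\Psi_k(z_{m_k})=\beta_k$. For $l>k$, the terms with $|m|\le k$ in
$(\Psi_l-\Psi_k)(z_{m_k})$ vanish. Hence
\begin{equation}\label{hit}
|\Psi_l(z_{m_k})-\beta_k|=O(\rho^k)\qquad(l\ge k).
\end{equation}

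The cocycle identity gives $\Psi_k(Sz)=B_1(z)\Psi_k(z)+\sum_{l\le k}h_l(Sz)$, where,
with $L=L_l$,
\[
h_l\circ S^{L+1}=-c^{L+1}(Y_l-Y_{l-1})J_{L+1}.
\]
So $|h_l|=O(\rho^L)$, and
\[
(\partial_xh_l)\circ S^{L+1}
=-c^{L+1}\big(\partial_x(Y_l-Y_{l-1})+(Y_l-Y_{l-1})\,\partial_x\log J_{L+1}\big).
\]
On $\operatorname{supp}\chi_l$ we have
$|\partial_x\log J_{L+1}|=O(\sum_{m\le L}J_m)=O(c^{-L/4})$. Therefore
\[
|\partial_xh_l|=O\big(c^{L/2}+c^L\|\partial_xY_{l-1}\|_\infty\big).
\]
We choose $L_l$ so large that $|h_l|+|\partial_xh_l|\le2^{-l}$. Then $h=\sum_l h_l$
and $\partial_xh$ are continuous and bounded.

Along a subsequence, $\Psi_k(z_m)$ converges for each $m\ge0$. The limits $y_m$ form
a bounded solution of
\begin{equation}\label{yeq}
y_{m+1}=B_1(z_m)y_m+h(z_{m+1}).
\end{equation}
By \eqref{hit}, the sequence $(z_m,y_m)$ accumulates at every point of
$K\times[-1,1]$.

\medskip\noindent\textbf{Step 3. The cooperative system.}
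Let $\Theta$ be the suspension of $\Sigma$, with coordinates $(\sigma,s)$,
$0\le s<1$. Keep $\varphi$ and $\psi$ from Section~3.3, and put $\gamma=-\log c$ and
\[
f_{\sigma,s}=\id+\Big(\int_0^s\varphi\Big)(f_\sigma-\id),\qquad
a=(\partial_sf_{\sigma,s})\circ f_{\sigma,s}^{-1},\qquad
H=\psi(s)e^{\gamma(1-s)}h(\sigma+1,x).
\]
The system
\[
\dot x=a,\qquad\dot y=(a_x-\gamma)y+\varepsilon H
\]
has the time-one map $(z,y)\mapsto(Sz,B_1(z)y+\varepsilon h(Sz))$. By \eqref{yeq},
it has a forward solution through the points $(z_m,\varepsilon y_m)$. This solution
satisfies $|y|\le C\varepsilon$, with $C$ independent of $\varepsilon$.

Choose $\Lambda\ge\sup|a_x|$ and a smooth function $\vartheta$ with
$0\le\vartheta'\le1$, $|\vartheta|\le2C\varepsilon$, and $\vartheta(y)=y$ for
$|y|\le C\varepsilon$. Replace the second equation by
\[
\dot y=(a_x+\Lambda)\vartheta(y)-(\Lambda+\gamma)y+\varepsilon H.
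\]
This does not affect our solution. The Jacobian $(j_{kl})$ now satisfies $j_{12}=0$,
$j_{11}-j_{22}\ge\gamma$ and $j_{21}=O(\varepsilon)$ everywhere. In the coordinates
$u_1=x+y$, $u_2=x-y$, its off-diagonal entries are
$\frac12(j_{11}-j_{22}\pm j_{21})$. They exceed $\gamma/4$ for small $\varepsilon$.

Over $(\sigma,0)$ with $\sigma\in W$, the $\omega$-limit set of the solution
contains $K_\sigma\times[-\varepsilon,\varepsilon]$, and $K_\sigma$ has positive
length. Every point of $\Theta$ is a time translate of such a point, and the flow
acts on fibres by $C^1$ diffeomorphisms. This proves Theorem~\ref{D}.\qed

\section{Applications}

\subsection{Parabolic equations on the circle}

Consider
\begin{equation}\label{circle}
u_t=u_{xx}+f(t,x,u,u_x),\qquad x\in S^1,
\end{equation}
where $f$ is $C^3$ and is uniformly almost periodic in $t$ together with its
derivatives. As in \cite{SWZ1}, the base is the hull $H(f)$, and the phase space is
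a fractional power space embedded in $C^1(S^1)$.

\begin{corollary}
Let $M$ be any minimal set of \eqref{circle}, and let $x_0\in S^1$. Over the
residual invariant set $H(f)_M$, the map
$(u,\theta)\mapsto(u(x_0),u_x(x_0),\theta)$ conjugates the flow on $M$ to a
skew-product flow on a subset of $\R^2\times H(f)$.
\end{corollary}

\begin{proof}
By backward uniqueness, the semiflow on $M$ is a flow. For $z\in M^{(2)}$, let
$Z(z,t)$ be the number of zeros of the difference of the two solutions at time $t$.
It is finite and nonincreasing, and it drops strictly across each time at which a
multiple zero occurs \cite{An}.

Put $\nu(z)=\lim_{t\downarrow0}Z(z,t)$. Choose $s\in(0,1)$ such that
$Z(z,s)=\nu(z)$ and all zeros at time $s$ are simple. Then $Z(z',s)=\nu(z)$ for $z'$
near $z$, which gives (A1) with $T=1$. The strict drop gives (A2) for
$\Pi(u)=(u(x_0),u_x(x_0))$. Now apply Theorem~\ref{A}.
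\end{proof}

\subsection{Perturbed systems}

By Lemma~\ref{setting}, Theorem~\ref{A} applies to all the perturbed NIC systems of
\cite{Z}, in every codimension. In codimension one, Theorem~\ref{B} and
\cite[Theorem~2.7]{Z} give the following.

\begin{corollary}
In the setting of Lemma~\ref{setting} with $d=1$, let $\Omega\subset\mathcal V_0$ be
the $\omega$-limit set of a precompact orbit. Then either $\Omega$ is an almost
$1$-cover of the base, or it contains exactly two minimal sets.
\end{corollary}

This holds for every $\omega$-limit set of the small nonlocal, chemotaxis-type and
tridiagonal perturbations treated in \cite[Section~4]{Z}. Theorem~\ref{D} shows that
no residual embedding is available in the second alternative.

\section{Discussion and Further Remarks}

\noindent\textbf{(1) Scope.}
Theorems~\ref{A} and~\ref{B} use only minimality of the base, and their proofs use
no linearization. The examples have limit periodic forcing. We do not claim
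quasi-periodic versions of them, or a $C^\infty$ or parabolic version of
Theorem~\ref{D}.

\medskip\noindent\textbf{(2) Relation to earlier work.}
The covering by translates in Lemma~\ref{game} is modeled on the known proof that
open proximal extensions are weakly mixing; see \cite[Theorem~4.6]{CS} for that
result. The use of measures on fibres is suggested by Glasner's relatively invariant
measures \cite{Gl}. Step~1 in Section~3.2 is the classical argument for scalar
equations; compare \cite{SY95}. The small changes made at near collisions of
periodic orbits in Section~6 follow an idea of Million\v s\v cikov \cite{Mi}.
Building a bounded solution from cut-off homogeneous solutions is in the spirit of
Johnson's example \cite{Jo}. A different negative result, a non-minimal
$\omega$-limit set that does not embed in an almost periodically forced circle flow,
appears in \cite[Appendix]{SWZ3}.

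\section{Proofs of Propositions~\ref{PL} and~\ref{window}}

\subsection{Proof of Proposition~\ref{PL}}

Consider solutions of $y_{m+1}=g(y_m)+q_m$. As long as two solutions have the same
signs, their difference is multiplied by $\Gamma_y$. Call $y$ \emph{good} if
$\inf|y_m|>1$ and $\sup|y_m|<20$. Let $H^m$ be the solution with value $4$ at time
$m$.

A \emph{configuration} of period $p$ consists of:
\begin{itemize}
\item a $p$-periodic sequence $q$;
\item good $p$-periodic solutions $R<A$, with multipliers
$\lambda_R=\Gamma_R(0,p)>(3/2)^p$ and $\lambda_A=\Gamma_A(0,p)<1$;
\item a nonempty $p$-periodic set $G\subset\Z$ such that, for $m\in G$, the solution
$H^m$ is good, is asymptotic to $R$ at $-\infty$ and to $A$ at $+\infty$, and
satisfies
\begin{equation}\label{star}
\Gamma_{H^m}(m-i,m)\ge(3/2)^i,\qquad\Gamma_{H^m}(m,m+i)\le1\qquad(i\ge0).
\end{equation}
\end{itemize}
Since $g$ is increasing, $R<H^m<A$. A first configuration is given by $p=1$, $q=8$,
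$R=-8$, $A=12$ and $G=\Z$.

\begin{lemma}\label{stepC}
Given a configuration, let $m_0\in G$, $\epsilon>0$, $N\ge1$ and
$\delta=\min(A-R)$. There are a configuration $(q',R',A',G')$ of period $p'\in p\Z$
and an integer $c\equiv m_0\pmod p$ such that:
\begin{itemize}
\item[\rm(i)] $\|q'-q\|_\infty\le\delta$ and $R-\epsilon<R'<A'<A+\epsilon$;
\item[\rm(ii)] $R'$ and $A'$ are within $\epsilon$ of $H^c$ on $[c-N,c+N]$;
\item[\rm(iii)] $G'\subset G$, the set $G\setminus G'$ has density less than
$\epsilon$, $G'$ meets every residue class modulo $p$ contained in $G$, and
$\operatorname{dist}(c+p'\Z,G')>2N$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $e$ with $A_e-R_e=\delta$. For $t_1<t_2<t_3$ with $t_2\equiv t_3\equiv e$ and
$c_1\equiv c\equiv m_0\pmod p$, define
\[
R^*=H^{c_1}\text{ on }[t_1,t_2),\qquad R^*=H^c\text{ on }[t_2,t_3),\qquad
R^*=R\text{ elsewhere}.
\]
Define $q^*$ so that $R^*$ is a solution. Then $q^*-q$ vanishes except at the times
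$t_i-1$, where it equals the jump of $R^*$ at $t_i$. The last two jumps are
differences of points of $[R_e,A_e]$, so they have size at most $\delta$. Let $A^*$
be the solution for $q^*$ that equals $A$ before $t_1$.

Fix $t_2$ and $c>t_2+N$. Take $c_1$ far to the left of $t_2$, and then $t_1$ far to
the left of $c_1$. The first jump is then arbitrarily small, $A^*$ is arbitrarily
close to $A$ on $[t_1,t_2)$, and $(A^*-R^*)_{t_2}$ is positive and arbitrarily
small. Since $\Gamma_{H^c}(t_2,\cdot)$ is bounded, $A^*$ is arbitrarily close to
$R^*$ on $[t_2,t_3)$, whatever $t_3$ is. Fix such $c_1$ and $t_1$.

There are constants $d_1,d_2>0$ such that, for $t_3=t_2+jp$ and all large $j$ and
$l$,
\[
A^*_{t_3}=R_e+d_1\lambda_A^j,\qquad H^c_{t_2-lp}=R_e+d_2\lambda_R^{-l}.
\]
The two multipliers have the form $2^i3^{i-p}$ with different values of $i$. So
their logarithms are rationally independent, and they have opposite signs. By
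Kronecker's theorem, we can choose large $j$ and $l$, with $t_3>c+N$, for which
$d_1\lambda_A^j/(d_2\lambda_R^{-l})$ is arbitrarily close to $1$. The products
$\lambda_R^{-l}\Gamma_{H^c}(t_2-lp,\cdot)$ are bounded uniformly in $l$. Hence, on
$[t_3,\infty)$, the solution $A^*$ is arbitrarily close to a translate of $H^c$ by a
multiple of $p$. In particular it is good and asymptotic to $A$. Choose $t_4>t_3$
after which it has the signs of $A$, and call $[t_1-1,t_4]$ the \emph{block}.

Let $q'$ and $R'$ be the $p'$-periodic sequences that agree with $q^*$ and $R^*$ on
$[t_1-1,t_1-1+p')$. For large $p'\in p\Z$, the period map is a strong affine
contraction on a fixed neighborhood of $A_{t_1-1}$, and it nearly fixes this point.
This gives a periodic solution $A'$ that is uniformly close to $A^*$ on the same
time interval. The new multipliers are constant multiples of $\lambda_R^{p'/p}$ and
$\lambda_A^{p'/p}$, so they satisfy the required inequalities. Properties (i) and
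(ii) follow.

The quantities
\begin{equation}\label{prod}
\Gamma_{A'}(t_1-1,t_1-1+i),\qquad (3/2)^i/\Gamma_{R'}(t_4-i,t_4)\qquad(i\ge0)
\end{equation}
are bounded independently of $p'$, and tend to $0$ as $i\to\infty$. Let $G'$ consist
of the $m\in G$ at distance more than $L$ from all translates of the block by
$p'\Z$. For $m\in G'$, the new solution with value $4$ at time $m$ equals $H^m$
between the two adjacent blocks. For large $L$ and $p'$, it reaches the next block
arbitrarily close to $A'$, with an arbitrarily small product $\Gamma$. By
\eqref{prod}, it then keeps the signs of $A'$, stays good, converges to $A'$, and
satisfies the second inequality in \eqref{star}. The same argument applies backward
in time with $R'$. These estimates are uniform in $m$, because $G$ has finitely many
classes modulo $p$. Fix such an $L>2N$, and take $p'$ large enough for (iii).
\end{proof}

Apply the lemma repeatedly, with $N=k$ and $\epsilon=4^{-k}$ at step $k$. After step
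$j$, append to a queue all pairs formed by a class modulo $p_j$ in $G_j$ and a point
of a finite $1/j$-net of $[-1,1]^n$. The first step is arbitrary. Each later step
$k$ removes the first pair from the queue, takes $m_0\in G_{k-1}$ in its class, and
lets $b_k$ be its point. This is possible by (iii), and it gives (a) and (c).

By (ii), the gap $\min(A-R)$ after step $k$ is less than $2\cdot4^{-k}$. By (i), the
forcing terms converge uniformly. Let $u$ be a pointwise limit of a subsequence of
the solutions $R$. By (i) and (ii), on each translate of $[c_k-k,c_k+k]$ by $p_k\Z$,
the sequence $u$ is within $\sum_{l\ge k}4^{-l}$ of the corresponding translate of
the solution $H^{c_k}$ used at step $k$. With \eqref{star}, this gives (b).\qed

\subsection{Proof of Proposition~\ref{window}}

We construct $S^{-1}$. A \emph{system} is a sequence $(g_m)_{m\in\Z}$ of increasing
smooth diffeomorphisms of $\R$ that equal $2x$ for $|x|\ge2$. Its orbits satisfy
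$x_{m+1}=g_m(x_m)$. We lift it to $\R\times[0,\infty)$ by
\[
(x,w)\mapsto(g_m(x),\,2g_m'(x)w).
\]
To \emph{insert} a diffeomorphism $k$ at time $t$ means to replace $g_t$ by
$g_t\circ k$. The lift is then composed with $\hat k(x,w)=(k(x),k'(x)w)$. A
\emph{probe} is a lifted forward orbit that starts in $I\times\{1\}$ at some time.
Let $D_m$ be the closure of the set of positions at time $m$ of all probes started
at times $\le m$. Norms are $C^3$ norms, and cutoffs are smooth and compactly
supported in $(-2,2)$.

We consider $p$-periodic systems whose period map has exactly seven fixed points,
all hyperbolic. They give periodic orbits
\[
b^-<r^-<a^-<s<a^+<r^+<b^+ .
\]
We require $r^\pm$ and $s$ to be sinks with multipliers less than $2^{-p}$, and
$a^\pm$, $b^\pm$ to be sources. For a sink $\varrho$, let $\cB_m(\varrho)$ be the
set of states at time $m$ whose lifted forward orbit stays in $\{w<2\}$ and
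converges to $(\varrho,0)$. This set is open, and it contains $(x,0)$ for every $x$
in the basin of $\varrho$.

Such a system is \emph{admissible}, with tolerances $\delta^\pm$, if it satisfies
the following conditions and the mirror images (F$^+$), (K$^+$) of the last two.
\begin{itemize}
\item[(P)] $I\times\{1\}\subset\cB_m(s)$ for all $m$.
\item[(F$^-$)] There are a time $e$ and a cutoff $\chi$, equal to $1$ near
$[b^-_e,a^-_e]$ and supported to the left of the $x$-projection of $D_e$, with
$(a^-_e-b^-_e)\|\chi\|<\min\{\delta^-,\frac12\}$.
\item[(K$^-$)] There are a time $e'$ and a diffeomorphism $k$, with $k-\id$
compactly supported in $(b^-_{e'},a^+_{e'})$ and $\|k-\id\|<\delta^-$, such that
$k(s_{e'})$ is in the basin of $r^-$ and
$\hat k(D_{e'})\subset\cB_{e'}(r^-)\cup\cB_{e'}(s)$.
\end{itemize}
By (P) and periodicity, $D_m$ is a compact subset of $\cB_m(s)$ that contains
$(s_m,0)$. Informally, (F$^-$) lets us move the lower orbits without touching the
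probes, and (K$^-$) lets $r^-$ capture $s$.

An admissible system with $p=1$ and large tolerances exists. Take an odd map with
$s=0$, with $b^-,r^-,a^-$ very close to $-1$, and with slopes less than $\frac12$ at
the sinks. Take $\chi$ supported in $(-\frac32,-\frac12)$, and let $k$ be the
translation by $r^-$ near $0$. Finally, take $I$ to be a sufficiently small interval
about $0$. Then $D_m\subset I\times[0,1]$, and all the conditions hold.

\begin{lemma}\label{stepD}
Given an admissible system, let $m_0\in\Z$, $0<\epsilon<\frac12$ and $N\ge1$, and
let $J\subset I$ be an open interval. There is an admissible system of period
$p'\in p\Z$, $p'>p$, that agrees with the given one on $[-N,N]$ and whose middle
sink visits $J$ at a time congruent to $m_0$ modulo $p$.

For one of the two signs, the new system is obtained by inserting diffeomorphisms
$\delta^\pm$-close to the identity, at most one at each time, and $\delta^\pm$ is
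replaced by $\epsilon$. The other tolerance is unchanged.
\end{lemma}

\begin{proof}
Choose $x_*\in J\setminus\{s_{m_0}\}$. By symmetry, assume that $x_*<s_{m_0}$, and
write $b,r,a$ for $b^-,r^-,a^-$. By (P), $a_{m_0}<x_*$. Fix a cutoff $\chi'$ that is
supported in $(b_e,a_e)$ and equals $1$ near $r_e$.

\medskip\noindent\textbf{Step 1. Three insertions.}
Fix $t_3\equiv e\pmod p$. The orbit through $x_*$ at time $m_0$ tends to $a$ in
backward time. Hence a translate $\zeta$ of it by a multiple of $p$ passes through
$x_*$ after time $t_3$ and has $d=\zeta_{t_3}-a_e>0$ as small as we wish. We require
that $2d\|\chi'\|<\epsilon$ and that $\chi'=1$ near $[r_e-2d,r_e]$, and also that
$d<a_e-r_e$.

Let $\beta$ be the orbit with $\beta_{t_3}=r_e-2d$. It lies between $b$ and $r$, and
tends to $b$ in backward time. Choose $t_2\equiv e'$ and $t_1\equiv e$ with
$t_2-p\le t_1<t_2$ and with $t_3-t_2$ large. At the times $t_1,t_2,t_3$, insert
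\[
k_1=\id+(\beta_{t_1}-r_e)\chi,\qquad k_2=k,\qquad k_3=\id+(a_e-r_e+d)\chi .
\]
These are diffeomorphisms $\delta^-$-close to the identity. They do not affect
$a^+,r^+,b^+$.

We mark with a star the objects belonging to the resulting nonperiodic system. Thus
$r^*,s^*$ are its orbits that equal $r,s$ before $t_1$, and $b^*,a^*$ are those that
equal $b,a$ after $t_3$. In Steps 1 and 2, all limits are taken as
$t_3-t_2\to\infty$, with $d$ fixed.

We have $a^*_{t_3}=r_e-d$ and $b^*_{t_3}<b_e$. In backward time, these two orbits
and $\beta$ approach $b$, so $k_2$ does not move them. It follows that $r^*=\beta$
on $(t_1,t_3]$. Then $k_3$ sends $r^*_{t_3}$ to $a_e-d$, which is in the basin of
$r$. Since $k_1$ tends to a diffeomorphism that takes $r_e$ to $b_e$, we also get
\begin{equation}\label{close}
b^*_{t_1}\to r_e,\qquad a^*_{t_1}\to r_e .
\end{equation}
The orbit $s^*$ is not moved by $k_1$, and $k_2$ puts it in the basin of $r$. So
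$s^*_{t_3}\to r_e$. As $k_3(r_e)=\zeta_{t_3}$, the orbit $s^*$ then visits $J$ at
the required time and converges to $s$.

\medskip\noindent\textbf{Step 2. The conditions for the starred system.}
The insertion $k_1$ does not touch the probes, so $D^*_m=D_m$ for $m\le t_2$. By
(K$^-$), $\hat k(D_{t_2})$ is the union of a compact subset of $\cB_{t_2}(r)$ and a
compact subset of $\cB_{t_2}(s)$. Hence the probes stay in $\{w<2\}$ up to time
$t_3$, and
\begin{equation}\label{split}
D^*_{t_3}\text{ lies in an arbitrarily small neighborhood of }D_e\cup\{(r_e,0)\}.
\end{equation}
The map $\hat k_3$ is the identity near $D_e$. It sends a neighborhood of $(r_e,0)$
into $\cB_{t_3}(s)$. Thus $D^*_{t_3}\subset\cB^*_{t_3}(s)$, and (P) holds.

By \eqref{close}, condition (F$^-$) holds with tolerance $\epsilon$ at time $t_1$,
with the cutoff $\chi'$. For (K$^-$), we use the time $t_3$ and the diffeomorphism
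$k'=\id-2d\chi'$. It is supported in $(b^*_{t_3},a^+_{t_3})$, and its lift is the
identity near $D_e$. Its lift sends $(r_e,0)$ to $(r^*_{t_3},0)$, which belongs to
the open set $\cB^*_{t_3}(r)$. This set does not depend on $t_1$ or $t_2$. So
\eqref{split} gives (K$^-$) with tolerance $\epsilon$. We now fix $t_1$ and $t_2$.

For large $m$, we have $\cB^*_m=\cB_m$ and $a^*_m=a_m$. Moreover, $s^*_m$ is
arbitrarily close to $s_m$, and $D^*_m$ lies in an arbitrarily small neighborhood of
$D_m$. Therefore (F$^+$) and (K$^+$) hold with their old data, at fixed late times
congruent to the old ones.

\medskip\noindent\textbf{Step 3. Restoring periodicity.}
Translate the construction by a multiple of $p$ so that $t_1>N$. Take the
$p'$-periodic system that agrees with the starred one on $[t_1,t_1+p')$, where
$p'\in p\Z$ is large. Its period map at time $t_1$ is $\Phi^L\circ\Phi_*$. Here
$\Phi$ is the old period map, $\Phi_*$ is the starred map from time $t_1$ to time
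$t_3+p$, and $L\to\infty$ with $p'$.

The map $\Phi_*$ sends each sink of $\Phi$ into its own basin. Consequently
$\Phi_*^{-1}$ sends each source into its own basin for $\Phi^{-1}$. As $L\to\infty$,
fixed points of $\Phi^L\circ\Phi_*$ can accumulate only at the sinks and at the
$\Phi_*$-preimages of the sources. On a fixed neighborhood of each of these seven
points, the map or its inverse is a contraction into that neighborhood. So there are
exactly seven periodic orbits, all hyperbolic. At each fixed time they converge to
the corresponding starred orbits. The multipliers of the sinks are at most a
constant times the $L$th powers of the old ones, and hence are less than $2^{-p'}$.

For each sink $\varrho$, a fixed small neighborhood of $(\varrho_{t_1},0)$ stays in
$\{w<2\}$ under the new lift. After one period it lies within $o(1)$ of that point,
and it converges to the new lifted sink. Two consequences follow for fixed
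$m\ge t_1$ and large $p'$:
\begin{itemize}
\item any given compact subset of $\cB^*_m(\varrho)$ lies in the corresponding new
set $\cB_m$;
\item the new set $D_m$ lies in an arbitrarily small neighborhood of $D^*_m$.
\end{itemize}
Probes started in $(t_3-p',t_3]$ follow the starred system and lie in $D^*_{t_3}$ at
time $t_3$. So the first consequence gives (P). The two consequences together give
(F$^\pm$) and (K$^\pm$), since these involve only compact subsets of open sets and
strict inequalities. The visit to $J$ persists as well.
\end{proof}

Let $(m_j,J_j)$ be a sequence in which every pair consisting of an integer and a
rational open subinterval of $I$ occurs infinitely often. At step $j$, apply
Lemma~\ref{stepD} to this pair with $\epsilon=2^{-j-1}$, and let $p_j$ be the new
period. In the resulting system, every probe converges to the middle sink. Hence,
for each $i\le j$, an orbit that starts in $J_i$ at time $m_i$ later visits $J_j$ at
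a time congruent to $m_j$ modulo $p_{j-1}$. In all later steps, choose $N$ so large
that these finitely many orbit segments are left unchanged.

Each tolerance is used at most once, so the $C^3$ distances from the identity of the
insertions are summable over the steps. The maps $g_m$ therefore converge in $C^2$,
uniformly in $m$, to diffeomorphisms. The limit extends continuously to a family
$g_\sigma$, $\sigma\in\Sigma=\varprojlim\Z/p_j\Z$. Let $S$ be the inverse of
$(\sigma,x)\mapsto(\sigma+1,g_\sigma(x))$. After the substitution
$\sigma\mapsto-\sigma$, it has the stated form.

Property (P) passes to the limit as (a). The preserved orbit segments show that, for
every nonempty open set $U\subset\Sigma\times\operatorname{int}I$, the open set
$\bigcup_{m\ge1}S^{-m}U$ meets every nonempty open subset of
$\Sigma\times\operatorname{int}I$. By Baire's theorem, some forward orbit of $S$
enters every such $U$. This gives (b).\qed

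\end{document}
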